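\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Syzygies of symmetric products of curves]{Logarithmic bounds for the syzygies of symmetric products of curves}
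\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A line bundle $L$ on a nonsingular projective curve $C$ of genus $g\geq 1$ induces a line bundle $T_n(L)$ on the symmetric product $C_n$, which gives the Chow embedding of $C_n$ when $L$ is very ample. We determine how fast $\deg L$ has to grow with $n$ for $T_n(L)$ to satisfy the property $N_p$. The best previous bound, due to Niu and Wei, is $(n+1)g+p$. We prove that for every curve and every fixed $p$ the true order is $\log n$. In particular, the bound can be lowered from linear to logarithmic, and it cannot be made independent of $n$. For projective normality the threshold is $\frac g2\log_2 n+O(\log\log n)$, and for elliptic curves we find it exactly. A logarithmic degree also makes the section ring Koszul. The main technical ingredient is an exponential lower bound for the degree of any equation satisfied by all products of sections of two line bundles on a curve.
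\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent All varieties in this paper are defined over $\nC$. Let $C$ be a nonsingular projective curve of genus $g$, and let $C_n$ be its $n$-th symmetric product. For a line bundle $L$ on $C$, the box product $L^{\boxtimes n}$ on $C^n$ descends to a line bundle $T_n(L)$ on $C_n$. If $L$ is very ample, then so is $T_n(L)$, and it defines the \emph{Chow embedding}
$$
C_n\subseteq \nP\big(H^0(C_n,T_n(L))\big)=\nP\big(S^nH^0(C,L)\big).
$$
We study the equations and syzygies of this embedding. Recall that the \emph{property $N_0$} means projective normality. For $p\geq1$, the \emph{property $N_p$} asks in addition that the ideal be generated by quadrics and that the minimal free resolution stay linear up to the $p$-th step (see Subsection \ref{subsec:syz}).

Two cases go back to Green. When $n=1$, the property $N_p$ holds for $\deg L\geq 2g+1+p$ by \cite{G1}, which extends the theorem of Castelnuovo and Mumford on projective normality \cite{M2}. When $g=0$, the Chow embedding is a Veronese embedding of $\nP^n$, and $N_p$ holds for $\deg L\geq\max(p,1)$ by \cite{G2}, whatever the value of $n$. Recently Niu and Wei \cite{NW} placed these two theorems in a common framework. For $g\geq 1$ and $n\geq2$, they proved that $T_n(L)$ satisfies $N_p$ if
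\begin{equation}\label{eq:NW}
\deg L\geq (n+1)g+p,
\end{equation}
and they observed that this is sharp for the symmetric square of an elliptic curve. The other natural embedding of a symmetric product, by the determinant of a tautological bundle, was studied for $n=2$ by Sheridan \cite{S}.

These results leave open how the bound really depends on $n$ in positive genus. To state the question, let $d_p(n)=d_p(C,n)$ be the smallest integer $d\geq 2g+1$ such that $T_n(L)$ satisfies $N_p$ for every $L$ with $\deg L\geq d$. There are reasons to expect either of two answers. On the one hand, the bound in genus zero does not involve $n$, and $T_n(L)$ is $k$-very ample for all $n$ as soon as $L$ is \cite[Section 3]{NW}. This suggests that $d_p(n)$ is bounded. On the other hand, $T_n(L)\otimes\omega_{C_n}^{-1}$ is nef only when $\deg L\geq (n+1)(g-1)$ \cite[Section 2]{NW}. So for $g\geq2$ the theorems on adjoint line bundles \cite{EL,BL} cannot give anything better than a linear bound. It turns out that $d_p(n)$ is neither bounded nor linear.

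Our first main result gives logarithmic upper bounds.

\begin{theorem}\label{main1}
Let $C$ be a nonsingular projective curve of genus $g\geq 1$, and $L$ be a line bundle on $C$. Let $n,b\geq 1$ and $p\geq 0$ be integers. Then the following hold:
\begin{enumerate}
\item $T_n(L)$ satisfies the property $N_p$ if
$$
n<\binom{(p+2)b+p+1}{b}\quad\text{and}\quad \deg L\geq (p+1)(b+1)g+g+p.
$$
In particular, for $n\geq 2$ it satisfies $N_p$ if
$$
\deg L\geq (p+1)g\,\lceil\log_{p+2}n\rceil+(p+2)g+p.
$$
\item The section ring of $T_n(L)$ is Koszul if
$$
n<\binom{2b}{b}\quad\text{and}\quad \deg L\geq 2(b+1)g+1.
$$
\end{enumerate}
\end{theorem}

The second main result shows that the logarithm is necessary on every curve of positive genus. It also shows that for $p=0$ the leading constant in Theorem \ref{main1} is the right one.

\begin{theorem}\label{main2}
Let $C$ be a nonsingular projective curve of genus $g\geq 1$, and $L$ be a line bundle of degree $d\geq 2g+1$ on $C$. Then the following hold:
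\begin{enumerate}
\item If $n\geq d\cdot 4^{d/g}$, then $T_n(L)$ does not satisfy $N_0$.
\item If $g=1$, then $T_n(L)$ satisfies $N_0$ if and only if $n<\frac12\binom{2d-2}{d-1}$.
\item For fixed $C$ and $p\geq 0$, as $n\to\infty$ one has
$$
d_0(n)=\frac g2\log_2n+O(\log\log n)\quad\text{and}\quad d_p(n)=\Theta(\log n),
$$
where the implied constants depend only on $g$ and $p$.
\end{enumerate}
\end{theorem}

Here are some examples. (i) For $p=0$, Theorem \ref{main1} says that the degrees $3g$, $4g$, $5g$, $6g$ give projective normality for $n\leq 2$, $9$, $34$, $125$ respectively. By Theorem \ref{main2} (2), these ranges are exact for elliptic curves. (ii) Since $\binom{23}{11}>10^6$, the degree $13g$ is enough for all $n\leq 10^6$, where (\ref{eq:NW}) requires more than $10^6g$ at the end of the range. (iii) If $C$ is a plane cubic, then $C_3\subseteq\nP^9$ is not projectively normal. This case can be seen directly, as there are $55$ independent quadrics on $\nP^9$ while $h^0(C_3,\sO_{C_3}(2))=56$.

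We do not determine the leading constant of $d_p(n)$ for $p\geq1$. Also, our bound has a larger coefficient of $p$ than (\ref{eq:NW}), so the latter remains better when $p$ is large compared with $n$. See Section \ref{sec:problems}.

\medskip

We now outline the proofs. The cokernel of the multiplication map
\begin{equation}\label{eq:mult}
H^0(T_n(L))\otimes H^0(T_n(B))\longrightarrow H^0(T_n(L\otimes B))
\end{equation}
is dual to the space of hypersurface equations of degree $n$ that vanish on the subvariety $|L|+|B|$ of the projective space $|L\otimes B|$. For nonspecial $L$ and $B$ this subvariety has codimension $g$. In genus zero there are no such equations. In positive genus there always are, and counting them gives the lower bounds in Theorem \ref{main2}.

The main point is that these equations have exponentially large degree. We restrict an equation to the $g$-plane of divisors containing a fixed set of points. Each way of distributing the fixed points between $L$ and $B$ produces a point of this $g$-plane at which the equation vanishes. We then let the fixed points collide in $g$ clusters, with speeds chosen to have distinct subset sums. After rescaling, the points so produced converge to a grid in $\nC^g$ whose side is a binomial coefficient, and no polynomial of smaller degree vanishes on such a grid.

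To pass from (\ref{eq:mult}) to higher syzygies, we use a version of Castelnuovo--Mumford regularity \cite{M1} in which one twists by all the line bundles $T_n(B)$ of a given degree. It lets us carry the surjectivity of (\ref{eq:mult}) over to twists by arbitrary vector bundles. The device of factoring a multiplication map through a varying auxiliary line bundle is due to Kempf \cite{K} for abelian varieties, and was developed by Pareschi and Popa \cite{PP}. We apply the result to the tensor powers of the kernel bundle, following the approach to syzygies in \cite{EL,GP}.

\medskip

Section \ref{sec:prelim} collects what we need on syzygies and symmetric products. Section \ref{sec:products} contains the degree bound for equations of products. The regularity theory is set up in Section \ref{sec:reg}, and the main theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:problems} lists some questions that remain.

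\section{Preliminaries}\label{sec:prelim}

\noindent This section fixes notation and recalls two standard facts.

\subsection{Syzygies}\label{subsec:syz}
Let $X$ be a projective variety, $\sL$ be an ample and globally generated line bundle, and $\sB$ be a line bundle on $X$. Put $V=H^0(X,\sL)$. The \emph{Koszul cohomology group} $K_{p,q}(X,\sB;\sL)$ is the cohomology in the middle of
$$
\wedge^{p+1}V\otimes H^0(\sB\otimes\sL^{q-1})\longrightarrow \wedge^{p}V\otimes H^0(\sB\otimes\sL^{q})\longrightarrow\wedge^{p-1}V\otimes H^0(\sB\otimes\sL^{q+1}).
$$
The line bundle $\sL$ satisfies the \emph{property $N_p$} if $K_{i,q}(X,\sO_X;\sL)=0$ for $0\leq i\leq p$ and $q\geq2$. By definition,
\begin{equation}\label{eq:shift}
K_{i,q}(X,\sO_X;\sL)=K_{i,1}(X,\sL^{q-1};\sL).
\end{equation}
The section ring $R=\bigoplus_{q\geq0}H^0(X,\sL^q)$ is \emph{Koszul} if the residue field $R/R_+$ has a linear free resolution over $R$.

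Let $M_{\sL}$ be the kernel of the evaluation map $V\otimes\sO_X\to\sL$.

\begin{lemma}[{cf. \cite[Section 1]{EL}}]\label{lem:kernel}
If $H^1(X,M_{\sL}^{\otimes(p+1)}\otimes\sB)=0$, then $K_{p,1}(X,\sB;\sL)=0$.
\end{lemma}

\begin{proof}
The Koszul cycles in $\wedge^pV\otimes H^0(\sB\otimes\sL)$ form the space $H^0(\wedge^pM_{\sL}\otimes\sB\otimes\sL)$. Hence the exact sequence
$$
0\longrightarrow\wedge^{p+1}M_{\sL}\otimes\sB\longrightarrow\wedge^{p+1}V\otimes\sB\longrightarrow\wedge^pM_{\sL}\otimes\sB\otimes\sL\longrightarrow0
$$
embeds $K_{p,1}(X,\sB;\sL)$ in $H^1(\wedge^{p+1}M_{\sL}\otimes\sB)$. In characteristic zero, $\wedge^{p+1}M_{\sL}$ is a direct summand of $M_{\sL}^{\otimes(p+1)}$.
\end{proof}

\subsection{Symmetric products}
From now on, $C$ is a nonsingular projective curve of genus $g\geq1$, and $n\geq1$ is an integer. We write line bundles and divisors on $C$ additively, and we abbreviate $T_n(L)$ to $T(L)$. One has $T(L+B)=T(L)\otimes T(B)$, and $T(L)$ is ample if $\deg L>0$. By \cite[Lemma 3.7]{ENP}, for every line bundle $L$ on $C$ and $0\leq i\leq n$,
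\begin{equation}\label{eq:coh}
H^i(C_n,T(L))\cong S^{n-i}H^0(C,L)\otimes\wedge^iH^1(C,L).
\end{equation}

For $s\in H^0(C,L)$, let $s^{(n)}\in H^0(C_n,T(L))$ be the section that pulls back to $s^{\boxtimes n}$. It vanishes at $\xi\in C_n$ exactly when $s$ vanishes at some point of $\xi$. In particular, $T(L)$ is globally generated if $L$ is.

\begin{definition}
Let $L$ and $B$ be line bundles on $C$. A \emph{product equation} of degree $n$ for $(L,B)$ is a nonzero homogeneous polynomial $\Phi$ of degree $n$ on the vector space $H^0(C,L+B)$ such that $\Phi(st)=0$ for all $s\in H^0(C,L)$ and $t\in H^0(C,B)$.
\end{definition}

\begin{lemma}\label{lem:dictionary}
The multiplication map $H^0(T(L))\otimes H^0(T(B))\to H^0(T(L+B))$ on $C_n$ is surjective if and only if $(L,B)$ has no product equation of degree $n$.
\end{lemma}

\begin{proof}
The space $H^0(T(L))=S^nH^0(L)$ is spanned by the sections $s^{(n)}$, and likewise for $B$. Since $s^{(n)}t^{(n)}=(st)^{(n)}$, the image of the multiplication map is spanned by the sections $(st)^{(n)}$. Linear functionals $\varphi$ on $S^nH^0(L+B)$ correspond bijectively to homogeneous polynomials $\Phi$ of degree $n$ on $H^0(L+B)$, by the rule $\Phi(w)=\varphi(w^{(n)})$. Thus $\varphi$ kills the image if and only if $\Phi$ vanishes on all products $st$.
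\end{proof}

We will use the following classical facts (see \cite{ACGH}). The Abel map $C_g\to\Pic^g(C)$ is an isomorphism over the dense open set of line bundles with $h^0=1$. The Abel map $C_{2g}\to\Pic^{2g}(C)$ is a $\nP^g$-bundle. The addition map $C_g\times C_g\to C_{2g}$ is a local analytic isomorphism at any pair of divisors with disjoint supports.

\section{Equations of products of sections on curves}\label{sec:products}

\noindent In this section we prove that product equations have exponentially large degree.

\begin{theorem}\label{thm:products}
Let $a,b\geq1$ be integers, and $L$ be a line bundle on $C$. Suppose that
$$
n<\binom{a+b}{a}\quad\text{and}\quad\deg L\geq(a+1)g.
$$
Then there is a nonempty Zariski open subset $U_L\subseteq\Pic^{(b+1)g}(C)$ such that $(L,B)$ has no product equation of degree $n$ for any $B\in U_L$.
\end{theorem}

\begin{proof}
\emph{Step 1: the choice of $U_L$.} Put $f=\deg L-(a+1)g\geq 0$, and fix points $Q_1,\dots,Q_f$ of $C$. Choose general points $P_1,\dots,P_g$, and write $P=\sum P_i$ and $Q=\sum Q_\ell$. Then the $P_i$ are distinct and $h^0(\sO_C(P))=1$. As $a\geq1$, the line bundle $L-aP-Q$ is general in $\Pic^g(C)$, so its linear system consists of a single divisor $D$. Let $U_L$ be the set of $B\in\Pic^{(b+1)g}(C)$ for which $|B-bP|$ consists of a single divisor, and this divisor is disjoint from $D$. This set is open and nonempty. Fix $B\in U_L$, and let $D'$ be the member of $|B-bP|$.

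\smallskip

\noindent\emph{Step 2: reduction to a finite set of points in $\nP^g$.} Let $Y=C^{g(a+b)+f}$, and write its points as
$$
x=(x_{ij},y_\ell),\qquad 1\leq i\leq g,\quad 1\leq j\leq a+b,\quad 1\leq\ell\leq f.
$$
Put $Z(x)=\sum x_{ij}+\sum y_\ell$. The line bundle $L+B-Z(x)$ has degree $2g$. Hence the subspaces
$$
\sW_x=H^0(L+B-Z(x))\subseteq H^0(L+B)
$$
have dimension $g+1$ and form a vector bundle on $Y$. Their union is all of $H^0(L+B)$, because every member of $|L+B|$ contains some $Z(x)$.

Let $\mathcal S$ be the set of tuples $S=(S_1,\dots,S_g)$ in which each $S_i$ is an $a$-element subset of $\{1,\dots,a+b\}$. For $S\in\mathcal S$, split $Z(x)$ as the sum of
$$
Z_S(x)=\sum_{i}\sum_{j\in S_i}x_{ij}+\sum_\ell y_\ell\quad\text{and}\quad Z'_S(x)=\sum_i\sum_{j\notin S_i}x_{ij}.
$$
Both $L-Z_S(x)$ and $B-Z'_S(x)$ have degree $g$. Let $Y^\circ\subseteq Y$ be the open set on which both have $h^0=1$ for every $S\in\mathcal S$. It contains the point $x^0$ given by $x_{ij}=P_i$ and $y_\ell=Q_\ell$. For $x\in Y^\circ$, let $G_S(x)\in|L-Z_S(x)|$ and $G'_S(x)\in|B-Z'_S(x)|$ be the unique members, and set
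$$
z_S(x)=G_S(x)+G'_S(x)\in|L+B-Z(x)|\cong\nP^g.
$$
These points depend algebraically on $x\in Y^\circ$. Therefore
$$
Y'=\{x\in Y^\circ\mid\text{the points $z_S(x)$, $S\in\mathcal S$, lie on no hypersurface of degree $n$}\}
$$
is Zariski open, being the locus where an evaluation map between vector bundles is injective on the fiber.

It is enough to show that $Y'$ is nonempty. Indeed, suppose that $\Phi$ is a product equation of degree $n$. The line in $\sW_x$ corresponding to $z_S(x)$ is spanned by a section of $L+B$ with divisor
$$
\big(Z_S(x)+G_S(x)\big)+\big(Z'_S(x)+G'_S(x)\big)\in|L|+|B|.
$$
This section is a product, so $\Phi$ vanishes on that line. Hence $\Phi|_{\sW_x}=0$ for all $x\in Y'$. If $Y'$ is nonempty, then it is dense in $Y$, so $\Phi|_{\sW_x}=0$ for all $x\in Y$. This gives $\Phi=0$, a contradiction.

\smallskip

\noindent\emph{Step 3: local coordinates.} Identify an analytic neighborhood of the origin of $J=\Pic^0(C)$ with a neighborhood of $0$ in the tangent space $T_0J$, using the exponential map. For $\alpha,\beta\in J$ near $0$, let $D_\alpha$ and $D'_\beta$ be the unique members of $|D-\alpha|$ and $|D'-\beta|$. Since $D$ and $D'$ have $h^0=1$ and are disjoint, the map
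\begin{equation}\label{eq:localiso}
(\alpha,\beta)\longmapsto D_\alpha+D'_\beta\in C_{2g}
\end{equation}
is a local analytic isomorphism at $(0,0)$. It sends the pairs with $\alpha+\beta=\gamma$ into the linear system $|D+D'-\gamma|$.

Trivialize the $\nP^g$-bundle $C_{2g}\to\Pic^{2g}(C)$ near $\sO_C(D+D')$, and choose a standard affine chart $\nC^g\subseteq\nP^g$ containing the point $D+D'$. Let $w(\alpha,\gamma)\in\nC^g$ be the coordinate of the divisor $D_\alpha+D'_{\gamma-\alpha}\in|D+D'-\gamma|$. Then $w$ is holomorphic near $(0,0)$. Since (\ref{eq:localiso}) is a local isomorphism, so is $(\alpha,\gamma)\mapsto(w(\alpha,\gamma),\gamma)$. Thus the linear map
$$
\Lambda=\frac{\partial w}{\partial\alpha}(0,0)\colon T_0J\longrightarrow\nC^g
$$
is invertible.

\smallskip

\noindent\emph{Step 4: degeneration to a grid.} Choose a local coordinate $u_i$ on $C$ centered at $P_i$. Let $v_i\in T_0J$ be the derivative at $P_i$, with respect to $u_i$, of the map $x\mapsto\sO_C(x-P_i)$. The vectors $v_1,\dots,v_g$ form a basis of $T_0J$, because the $P_i$ are distinct and $h^0(\sO_C(P))=1$.

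For small $t\in\nC$, define $x(t)\in Y$ by
$$
u_i(x_{ij}(t))=2^jt\quad\text{and}\quad y_\ell(t)=Q_\ell.
$$
Then $x(0)=x^0$, so $x(t)\in Y^\circ$. Consider the elements
$$
\alpha_S(t)=\sum_i\sum_{j\in S_i}\big(x_{ij}(t)-P_i\big)\quad\text{and}\quad\gamma(t)=\sum_i\sum_{j=1}^{a+b}\big(x_{ij}(t)-P_i\big)
$$
of $J$. We have $G_S(x(t))=D_{\alpha_S(t)}$ and $G'_S(x(t))=D'_{\gamma(t)-\alpha_S(t)}$. So the affine coordinate of $z_S(x(t))$ is $w(\alpha_S(t),\gamma(t))$. Writing $c(S_i)=\sum_{j\in S_i}2^j$, we have
$$
\alpha_S(t)=t\sum_{i=1}^gc(S_i)v_i+O(t^2)\quad\text{and}\quad\gamma(t)=O(t).
$$
It follows that, as $t\to0$,
\begin{equation}\label{eq:limit}
\zeta_S(t):=\frac{w(\alpha_S(t),\gamma(t))-w(0,\gamma(t))}{t}\longrightarrow\sum_{i=1}^gc(S_i)\,\Lambda v_i.
\end{equation}

Distinct subsets have distinct sums $c(S_i)$, so the set $\Gamma\subseteq\nC$ of these sums has $\binom{a+b}{a}$ elements. In the basis $\Lambda v_1,\dots,\Lambda v_g$, the limit points in (\ref{eq:limit}) form the grid $\Gamma^g$. Since $|\Gamma|>n$, a polynomial of degree at most $n$ that vanishes on $\Gamma^g$ is zero, as one sees by treating one variable at a time. In other words, the evaluation map from polynomials of degree at most $n$ to $\nC^{\mathcal S}$ is injective at the limit points. It therefore remains injective at the points $\zeta_S(t)$ for small $t\neq0$.

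For a fixed $t\neq0$, the points $\zeta_S(t)$ are obtained from the points $z_S(x(t))$ by one affine automorphism of $\nC^g$, which does not depend on $S$. Such an automorphism preserves degrees. Hence $x(t)\in Y'$ for small $t\neq0$, and the theorem follows from Step 2.
\end{proof}

If the degree of $B$ is larger by $g$, then $B$ need not be general.

\begin{corollary}\label{cor:products}
Let $a,b\geq1$ be integers, and $L,B$ be line bundles on $C$. Suppose that
$$
n<\binom{a+b}{a},\qquad\deg L\geq(a+1)g,\qquad\deg B\geq(b+2)g.
$$
Then the multiplication map $H^0(T(L))\otimes H^0(T(B))\to H^0(T(L+B))$ is surjective.
\end{corollary}

\begin{proof}
Put $c=\deg B-(b+1)g\geq g$. For $G\in C_c$, the line bundle $L+B-G$ has degree at least $4g$, so it is nonspecial. The subspaces $H^0(L+B-G)\subseteq H^0(L+B)$ thus form a vector bundle on $C_c$, and their union is $H^0(L+B)$. Since $c\geq g$, the condition $B-G\in U_L$ holds on a dense open subset of $C_c$.

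Suppose that $\Phi$ is a product equation of degree $n$ for $(L,B)$. Its restriction to $H^0(L+B-G)$ vanishes on all products of sections of $L$ and $B-G$. By Theorem \ref{thm:products}, this restriction is zero for general $G$, and hence for all $G$. So $\Phi=0$, a contradiction. Now apply Lemma \ref{lem:dictionary}.
\end{proof}

\section{Regularity on symmetric products}\label{sec:reg}

\noindent We now extend the surjectivity results of Section \ref{sec:products} to twists by vector bundles. The following definition measures the positivity of a vector bundle on $C_n$ in units of one point of $C$.

\begin{definition}
Let $m$ be an integer. A vector bundle $\sF$ on $C_n$ is \emph{$m$-regular} if
$$
H^i(C_n,\sF\otimes T(B))=0\quad\text{for all $i>0$ and all $B\in\Pic(C)$ with $\deg B\geq m-i$}.
$$
\end{definition}

Clearly an $m$-regular bundle is $m'$-regular for every $m'\geq m$.

\begin{lemma}\label{lem:O}
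The structure sheaf $\sO_{C_n}$ is $2g$-regular.
\end{lemma}

\begin{proof}
If $i>0$ and $\deg B\geq2g-i$, then $\deg(K_C-B)\leq i-2$. So $h^1(B)=h^0(K_C-B)\leq i-1$, and $\wedge^iH^1(B)=0$. The lemma follows from (\ref{eq:coh}).
\end{proof}

The next lemma replaces Mumford's theorem on the generation of regular sheaves. For $x=(x_1,\dots,x_k)\in C^k$, we also write $x$ for the divisor $x_1+\dots+x_k$, and we let $s_x$ be the canonical section of $\sO_C(x)$.

\begin{lemma}\label{lem:generation}
Let $\sF$ be an $m$-regular vector bundle on $C_n$, let $k\geq1$, and let $\Omega\subseteq C^k$ be a nonempty Zariski open subset. If $\deg B\geq m+k$, then
$$
H^0(\sF\otimes T(B))=\sum_{x\in\Omega}s_x^{(n)}\cdot H^0(\sF\otimes T(B-x)).
$$
\end{lemma}

\begin{proof}
Suppose first that $k=1$. Choose distinct points $P_0,\dots,P_n\in\Omega$. A divisor of degree $n$ cannot contain all of them, so the sections $s_{P_0}^{(n)},\dots,s_{P_n}^{(n)}$ have no common zero on $C_n$. Their Koszul complex is therefore exact. Twisting it by $\sF\otimes T(B)$ gives an exact sequence
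$$
0\longrightarrow\mathscr K_{n+1}\longrightarrow\cdots\longrightarrow\mathscr K_1\longrightarrow\sF\otimes T(B)\longrightarrow0,\qquad
\mathscr K_j=\bigoplus_{|I|=j}\sF\otimes T\Big(B-\sum_{i\in I}P_i\Big).
$$
For $j\geq2$ we have $\deg B-j\geq m-(j-1)$, so $H^{j-1}(\mathscr K_j)=0$. Hence $H^0(\mathscr K_1)\to H^0(\sF\otimes T(B))$ is surjective, which is the assertion.

For $k\geq2$, apply the case $k=1$ to the image $\Omega_1$ of $\Omega$ under the first projection. For each $x_1\in\Omega_1$, the fiber of $\Omega$ over $x_1$ is a nonempty open subset of $C^{k-1}$, and $\deg(B-x_1)\geq m+k-1$. We conclude by induction on $k$.
\end{proof}

The main result of this section is the following. Its proof is Kempf's argument \cite{K}, with Theorem \ref{thm:products} as the input.

\begin{proposition}\label{prop:mult}
Let $a,b\geq1$ be integers, $\sF$ be an $m$-regular vector bundle on $C_n$, and $L,B$ be line bundles on $C$. Suppose that
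$$
n<\binom{a+b}{a},\qquad\deg L\geq(a+1)g,\qquad\deg B\geq m+(b+1)g.
$$
Then the multiplication map
$$
H^0(T(L))\otimes H^0(\sF\otimes T(B))\longrightarrow H^0(\sF\otimes T(L+B))
$$
is surjective.
\end{proposition}

\begin{proof}
Put $k=\deg L+(b+1)g$, and let $U_L$ be as in Theorem \ref{thm:products}. The set
$$
\Omega=\{x\in C^k\mid\sO_C(x)-L\in U_L\}
$$
is open, and it is nonempty since $k\geq g$. We have $\deg(L+B)\geq m+k$. By Lemma \ref{lem:generation}, the space $H^0(\sF\otimes T(L+B))$ is the sum of the subspaces
$$
H^0(T(L+B'))\cdot H^0(\sF\otimes T(B-B')),\qquad B'\in U_L.
$$
For $B'\in U_L$, Theorem \ref{thm:products} and Lemma \ref{lem:dictionary} give $H^0(T(L+B'))=H^0(T(L))\cdot H^0(T(B'))$. Since
$$
H^0(T(B'))\cdot H^0(\sF\otimes T(B-B'))\subseteq H^0(\sF\otimes T(B)),
$$
each of these subspaces lies in $H^0(T(L))\cdot H^0(\sF\otimes T(B))$.
\end{proof}

\section{Syzygies of symmetric products}\label{sec:proofs}

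\noindent We now prove the main results. Theorem \ref{main1} consists of Corollary \ref{cor:Np} and Theorem \ref{thm:koszul}. Theorem \ref{main2} consists of Propositions \ref{prop:fail} and \ref{prop:elliptic} and Corollary \ref{cor:asymptotic}.

\subsection{Projective normality and the property $N_p$}

\begin{theorem}\label{thm:weightone}
Let $a,b\geq1$ and $p\geq0$ be integers, and $L,B$ be line bundles on $C$. Suppose that
$$
n<\binom{a+b}{a},\qquad\deg L\geq(a+1)g,\qquad\deg B\geq(p+1)(b+1)g+g+p.
$$
Then $K_{p,1}(C_n,T(B);T(L))=0$.
\end{theorem}

\begin{proof}
Since $\deg L\geq2g$, the line bundle $T(L)$ is globally generated. Let $M=M_{T(L)}$ be its kernel bundle. Put $e=(b+1)g$ and $m_k=g+k(e+1)$. We claim that
\begin{equation}\label{eq:claim}
M^{\otimes k}\text{ is $m_k$-regular for every $k\geq1$}.
\end{equation}
The hypothesis on $B$ reads $\deg B\geq m_{p+1}-1$. So (\ref{eq:claim}) gives $H^1(M^{\otimes(p+1)}\otimes T(B))=0$, and the theorem follows from Lemma \ref{lem:kernel}.

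We prove (\ref{eq:claim}) by induction on $k$. Put $\sF=M^{\otimes(k-1)}$. If $k=1$, then $\sF$ is $2g$-regular by Lemma \ref{lem:O}. If $k\geq2$, then $\sF$ is $m_{k-1}$-regular by induction. In either case $\sF$ is $m_k$-regular. Let $i>0$, and let $A$ be a line bundle on $C$ with $\deg A\geq m_k-i$. Consider the exact sequence
$$
0\longrightarrow M^{\otimes k}\otimes T(A)\longrightarrow H^0(T(L))\otimes\sF\otimes T(A)\longrightarrow\sF\otimes T(L+A)\longrightarrow0.
$$
The middle term has no $H^i$. If $i\geq2$, then the term on the right has no $H^{i-1}$, since $\deg(L+A)\geq m_k-(i-1)$. So the term on the left has no $H^i$.

If $i=1$, we have to show that
$$
H^0(T(L))\otimes H^0(\sF\otimes T(A))\longrightarrow H^0(\sF\otimes T(L+A))
$$
is surjective. For $k=1$, we have $\deg A\geq m_1-1=(b+2)g$, so Corollary \ref{cor:products} applies. For $k\geq2$, we have $\deg A\geq m_k-1=m_{k-1}+(b+1)g$, so Proposition \ref{prop:mult} applies.
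\end{proof}

\begin{corollary}\label{cor:Np}
Let $b\geq1$ and $p\geq0$ be integers. If
$$
n<\binom{(p+2)b+p+1}{b}\quad\text{and}\quad\deg L\geq(p+1)(b+1)g+g+p,
$$
then $T(L)$ satisfies $N_p$. For $n\geq2$, the first inequality holds with $b=\lceil\log_{p+2}n\rceil$.
\end{corollary}

\begin{proof}
Put $a=(p+1)(b+1)$. Then $\deg L\geq(a+1)g$ and $a+b=(p+2)b+p+1$. For $0\leq i\leq p$ and $q\geq2$, Theorem \ref{thm:weightone} gives $K_{i,1}(C_n,T((q-1)L);T(L))=0$. By (\ref{eq:shift}), this is the property $N_p$. The last assertion follows from
$$
\binom{a+b}{b}\geq\Big(\frac{a+b}{b}\Big)^b>(p+2)^b.\qedhere
$$
\end{proof}

\begin{remark}
For $n\geq2$, Niu and Wei \cite{NW} prove the vanishing in Theorem \ref{thm:weightone} when $\deg L\geq2g+1$ and $\deg B\geq(n+1)g+p$. Now fix $L$ and $p$, and put $a=\lfloor\deg L/g\rfloor-1$. Since $\binom{a+b}{a}>b^a/a!$, Theorem \ref{thm:weightone} only requires $\deg B$ to be of order $n^{1/a}$. This is sublinear as soon as $\deg L\geq3g$.
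\end{remark}

\subsection{The Koszul property}
In the proof of Theorem \ref{thm:weightone}, each tensor factor raises the regularity by $e+1$. The Koszul property is governed instead by iterated kernel bundles, as in \cite{P}, and for these the regularity does not grow.

\begin{theorem}\label{thm:koszul}
Let $b\geq1$ be an integer. If $n<\binom{2b}{b}$ and $\deg L\geq2(b+1)g+1$, then the ring $R=\bigoplus_{q\geq0}H^0(C_n,T(qL))$ is Koszul.
\end{theorem}

\begin{proof}
Put $e=(b+1)g$ and $m=e+1$. Then $m\geq2g$ and $\deg L\geq m+e$. Let $\sG$ be an $m$-regular vector bundle on $C_n$, and put $W=H^0(\sG\otimes T(L))$. We apply Proposition \ref{prop:mult} with $a=b$, with $L$ in the role of $B$, and with a line bundle $A$ in the role of $L$. It shows that
\begin{equation}\label{eq:koszulmult}
W\otimes H^0(T(A))\longrightarrow H^0(\sG\otimes T(L+A))\quad\text{is surjective whenever $\deg A\geq e$}.
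\end{equation}
Take $A=qL$ with $q\gg0$, so that $\sG\otimes T(L+A)$ is globally generated. Then (\ref{eq:koszulmult}) shows that $\sG\otimes T(L)$ is globally generated. Define a vector bundle $\sG'$ by the exact sequence
\begin{equation}\label{eq:Gprime}
0\longrightarrow\sG'\longrightarrow W\otimes\sO_{C_n}\longrightarrow\sG\otimes T(L)\longrightarrow0.
\end{equation}

We check that $\sG'$ is again $m$-regular. Let $i>0$ and $\deg A\geq m-i$. Then $H^i(T(A))=0$ by Lemma \ref{lem:O}. If $i\geq2$, then $H^{i-1}(\sG\otimes T(L+A))=0$ because $\sG$ is $m$-regular. If $i=1$, then $\deg A\geq e$, and (\ref{eq:koszulmult}) applies. In both cases (\ref{eq:Gprime}) gives $H^i(\sG'\otimes T(A))=0$.

Let $\Gamma_+(\sG)$ denote the graded $R$-module $\bigoplus_{q\geq1}H^0(\sG\otimes T(qL))$. By (\ref{eq:koszulmult}) and (\ref{eq:Gprime}), there is an exact sequence of graded $R$-modules
$$
0\longrightarrow\Gamma_+(\sG')(-1)\longrightarrow W\otimes R(-1)\longrightarrow\Gamma_+(\sG)\longrightarrow0.
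$$
The bundle $\sO_{C_n}$ is $m$-regular, and $\Gamma_+(\sO_{C_n})=R_+$. Starting from $\sG=\sO_{C_n}$, we repeat the construction and splice the resulting sequences. This gives a linear free resolution of $R/R_+$.
\end{proof}

\subsection{Optimality of the bounds}
The necessity of the logarithm comes from a dimension count.

\begin{proposition}\label{prop:fail}
Let $L$ be a line bundle of degree $d\geq2g+1$ on $C$. If $n\geq d\cdot4^{d/g}$, then the map $H^0(T(L))^{\otimes2}\to H^0(T(2L))$ is not surjective. In particular, $T(L)$ does not satisfy $N_0$.
\end{proposition}

\begin{proof}
Put $r=d-g$. Then $h^0(L)=r+1$ and $h^0(2L)=2r+g+1$. By (\ref{eq:coh}), the source of the map has dimension
$$
\binom{n+r}{r}^2\leq\binom{n+r}{r}\binom{n+2r}{r}=\binom{n+2r}{n}\binom{2r}{r}\leq4^r\binom{n+2r}{n}.
$$
Since $2r+g\leq 2d$, the target has dimension
$$
\binom{n+2r+g}{n}=\binom{n+2r}{n}\prod_{i=1}^g\frac{n+2r+i}{2r+i}>\Big(\frac{n}{2d}\Big)^g\binom{n+2r}{n}.
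$$
By hypothesis, $(n/2d)^g\geq4^d/2^g\geq4^r$. So the target has larger dimension than the source.
\end{proof}

For elliptic curves the products form a hypersurface, and the bound of Corollary \ref{cor:Np} is exact for $p=0$.

\begin{proposition}\label{prop:elliptic}
Suppose that $g=1$ and $d=\deg L\geq3$. Then $T(L)$ satisfies $N_0$ if and only if $n<\frac12\binom{2d-2}{d-1}$.
\end{proposition}

\begin{proof}
Corollary \ref{cor:Np} with $p=0$ and $b=d-2$ gives $N_0$ for
$$
n<\binom{2d-3}{d-2}=\frac12\binom{2d-2}{d-1}.
$$
For the converse, consider the addition map
$$
\mu\colon|L|\times|L|=\nP^{d-1}\times\nP^{d-1}\longrightarrow|2L|=\nP^{2d-1}.
$$
We have $\mu^*\sO(1)=\sO(1,1)$, so $\mu$ is finite and its image $\Pi$ is a hypersurface. The map $\mu$ is invariant under the exchange of the two factors, so it has degree at least two onto $\Pi$. The top self-intersection number of $\sO(1,1)$ is $\binom{2d-2}{d-1}$, and hence $\deg\Pi\leq\frac12\binom{2d-2}{d-1}$. If $n\geq\frac12\binom{2d-2}{d-1}$, then a multiple of the equation of $\Pi$ is a product equation of degree $n$ for $(L,L)$. By Lemma \ref{lem:dictionary}, the property $N_0$ fails.
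\end{proof}

\begin{corollary}\label{cor:asymptotic}
If $n$ is sufficiently large in terms of $g$, then
$$
\frac g2\log_2\Big(\frac{n}{g\log_2n}\Big)<d_0(n)\leq\frac g2\log_2(n\log_2n)+3g.
$$
Consequently, $d_0(n)=\frac g2\log_2n+O(\log\log n)$, and $d_p(n)=\Theta(\log n)$ for every fixed $p\geq0$.
\end{corollary}

\begin{proof}
Let $d$ be the integer part of the left-hand side. For large $n$, we have
$$
2g+1\leq d\leq g\log_2n\quad\text{and}\quad4^{d/g}\leq\frac{n}{g\log_2n}.
$$
Thus $d\cdot4^{d/g}\leq n$, and Proposition \ref{prop:fail} gives $d_0(n)\geq d+1$.

For the upper bound, put $b=\lceil\frac12\log_2(n\log_2n)\rceil$. For large $n$, we have $b+1<\log_2n$. The number $\binom{2b+1}{b}$ is the largest of $2b+2$ binomial coefficients with sum $2^{2b+1}$, so
$$
\binom{2b+1}{b}\geq\frac{4^b}{b+1}>n.
$$
Corollary \ref{cor:Np} with $p=0$ now gives $d_0(n)\leq(b+2)g$, which implies the stated inequality.

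Finally, $d_p(n)\geq d_0(n)$ because $N_p$ implies $N_0$, and $d_p(n)=O(\log n)$ by Corollary \ref{cor:Np}.
\end{proof}

\section{Open problems}\label{sec:problems}

\noindent Theorem \ref{main2} gives the order of $d_p(n)$ for every $p$, but the leading constant only for $p=0$. The points in the proof of Theorem \ref{thm:products} are spent separately on each tensor factor of the kernel bundle, and this may be wasteful.

\begin{problem}
Is $d_p(n)$ asymptotic to $\frac g2\log_2n$ for every fixed $p$?
\end{problem}

The bound (\ref{eq:NW}) has slope one in $p$, while Theorem \ref{main1} has the right order in $n$. It would be good to have both at once.

\begin{problem}
Is there a constant $c$ such that $d_p(n)\leq p+cg\log n$ for all curves of genus $g\geq1$, all $p\geq0$, and all $n\geq2$?
\end{problem}

For $g\geq2$, the variety $|L|+|L|$ is no longer a hypersurface in $|2L|$. For fixed $g$, our upper and lower bounds for the least degree of its equations differ by a factor that is polynomial in $\deg L$.

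\begin{problem}
For $g\geq2$, find the least degree of a product equation for $(L,L)$. Does it depend on the curve when $\deg L$ is large?
\end{problem}

\end{document}
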